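\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\title{Balanced Spanning Tree Factorizations with Constant Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how evenly the edges at each vertex can be shared when a graph is partitioned into $k$ spanning trees.
Kriesell conjectured that the degrees of a vertex in the different trees can be kept within a bound depending only on $k$.
H\"orsch proved this with a bound of order $\log k$, leaving open whether an absolute constant suffices.
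We show that it does: every union of $k$ edge-disjoint spanning trees can be partitioned into $k$ spanning trees in which each vertex $v$ has degree within $188$ of $d(v)/k$.
Our main tool is a rounding theorem that finds one tree with near-proportional upper bounds, or lower bounds, on all degrees, while the remaining edges still form $k-1$ spanning trees.
We then combine the two one-sided guarantees and remove trees one at a time in a way that keeps errors from accumulating.
As consequences, we obtain constant error for decompositions into connected spanning subgraphs and into forests.
\end{abstract}

\section{Introduction}

Packing spanning trees is a basic task in graph theory and network design.
Edge-disjoint spanning trees provide separate ways of connecting all nodes of a network, and the theorem of \citet{NW61} and \citet{Tutte61} tells exactly when $k$ of them exist.
The theorem does not control how the trees share the edges at a node.
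A vertex may be a leaf of one tree and have almost all of its edges in another.

Without connectivity requirements, an even distribution is easy to obtain.
The edges of any graph can be colored with $k$ colors so that the color degrees at each vertex differ by at most two; this follows from a theorem of \citet{deWerra71}.
\citet{Kriesell11} asked for a similar guarantee when every color class must be a spanning tree.
Let $c_k$ be the least number such that every union of $k$ edge-disjoint spanning trees can be partitioned into spanning trees $T_1,\ldots,T_k$ with $|d_{T_i}(v)-d_{T_j}(v)|\leq c_k$ for all $v$, $i$, and $j$.
Kriesell conjectured that $c_k$ is finite.
\citet{Horsch23} confirmed the conjecture by showing $c_2\leq 5$ and $c_k=O(\log k)$, and \citet{IPST23} improved the first bound to $c_2\leq 4$.

Both papers leave open whether $c_k$ is bounded by an absolute constant.
The same question arises for the analogous quantity $d_k$ of \citet{IPST23}, where a graph containing $k$ edge-disjoint spanning trees is to be decomposed into $k$ connected spanning subgraphs.
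The logarithm comes from balancing two trees at a time: averaging $k$ trees takes logarithmically many rounds, and each round may add a constant error.
Standard iterative rounding does not apply directly either, since a tree and its complement impose two matroid constraints before any degree constraint is added.

\subsection{Our Contribution and Techniques}

We settle both questions affirmatively.
Below we describe the result and the three steps of its proof.

\paragraph{A uniform bound.}
Our main result, Theorem~\ref{thm:main}, states that every union of $k$ edge-disjoint spanning trees can be partitioned into spanning trees $T_1,\ldots,T_k$ such that
\[
    \Big|d_{T_i}(v)-\frac{d(v)}{k}\Big|\leq 188\qquad\text{for every vertex $v$ and every $i$.}
\]
The error depends neither on $k$ nor on the degrees or the size of the graph.
In particular, $c_k\leq 376$ for all $k$.
In Section~\ref{subsec:consequences} we deduce that $d_k\leq 380$, and we give the corresponding result for decompositions into forests.

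\paragraph{A one-sided rounding theorem.}
We first look for a single tree whose removal leaves $k-1$ spanning trees.
Theorem~\ref{thm:round} gives such a tree with all degrees at most $d(v)/k+14$, and another one with all degrees at least $d(v)/k-14$.
For the proof, we take a fractional solution that minimizes the largest value of a concave surrogate for the excess degree.
Small changes away from the set $A$ of vertices attaining this value are harmless.
Through linear programming duality, this freedom ties the two matroid constraints together, and a count of variables against constraints shows that only $O(|A|)$ fractional edges meet $A$.

\paragraph{From one side to two.}
In Section~\ref{subsec:interpolation} we show that two edge-disjoint spanning trees can be repartitioned so that one of the new trees inherits upper bounds from the first tree and lower bounds from the second, up to a small constant.
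This yields a removable tree with all degrees within $25$ of $d(v)/k$ (Theorem~\ref{thm:extract}).

\paragraph{From one tree to all trees.}
Removing such trees one after another lets the average degree of the remainder drift by a harmonic sum, which again costs a logarithm.
In Section~\ref{subsec:all} we cancel the drift by returning the trees of the first half, one at a time, to the remainder.

\subsection{Further Related Work}

For a single spanning tree, degree bounds are well understood.
\citet{FR94} approximate the least possible maximum degree within one, by a local search that concentrates on the vertices of highest degree.
\citet{Goemans06} and \citet{SL15} treat the version with costs by polyhedral methods.
We use the attention to the worst vertices from the first of these works, and the laminar description of tight sets from the others.
Comparing the number of fractional variables with the number of constraints goes back to \citet{BF81}; see \citet{LRS11} for many applications.
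Replacing the size of a support by a sum of small powers is a known device in sparse optimization; see, e.g., \citet{FM11}.

Balanced partitions have also been studied in general matroids.
\citet{ALRV26} prove that a matroid that is partitionable into $k$ bases has such a partition splitting one given set evenly, and \citet{BLRT26} extend this to one weight function.
In our problem, the stars of all vertices have to be split evenly at the same time.

Our proof for two trees uses the reductions at vertices of degree two and three that appear in \citet{Kriesell11}, \citet{Horsch23}, and \citet{IPST23}.
We apply them to an orientation and control only the tails of the arcs, which gives a whole family of partitions to choose from.

\section{Factorizations and Fractional Splits}\label{sec:prelims}

Graphs are finite and loopless, and they may have parallel edges.
We identify spanning subgraphs of $G=(V,E)$ with their edge sets.
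A \emph{$k$-fold tree} is a graph whose edge set can be partitioned into $k$ spanning trees, and such a partition is a \emph{factorization}.
For $A\subseteq V$, we write $E[A]$ for the set of edges with both ends in $A$, and $E_A$ for the set of edges with at least one end in $A$.
The edges at a vertex $v$ form the set $\delta(v)$.
For $F\subseteq E$ we let $d_F(v)=|F\cap\delta(v)|$ and $d_F(A)=\sum_{v\in A}d_F(v)$, omitting the subscript when $F=E$.
For $x\in\RR^E$, we let $x(F)=\sum_{e\in F}x_e$.

Let $G$ be a $k$-fold tree and let $k=k_R+k_B$ with positive integers $k_R$ and $k_B$.
A \emph{split} is a partition $(R,B)$ of $E$ into a \emph{red} $k_R$-fold tree $R$ and a \emph{blue} $k_B$-fold tree $B$.
Writing $\bar{x}_e=1-x_e$, we let $Q$ be the polytope of all $x\in[0,1]^E$ such that
\begin{align}
    x(E[U]) &\leq k_R(|U|-1) &&\text{for every nonempty } U\subseteq V,\label{eq:red}\\
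    \bar{x}(E[U]) &\leq k_B(|U|-1) &&\text{for every nonempty } U\subseteq V.\label{eq:blue}
\end{align}
Since $|E|=k(|V|-1)$, both constraints hold with equality for $U=V$.
By the matroid union theorem, $Q$ is the intersection of two base polytopes: that of the union of $k_R$ copies of the graphic matroid, and that of the dual of the union of $k_B$ copies.
Edmonds' theorem that the intersection of two matroid base polytopes is integral then gives the following; see \citet[Chapters 41 and 42]{Schrijver03}.
\begin{enumerate}[label=(F\arabic*)]
    \item The vertices of $Q$ are the incidence vectors of the red sets of the splits.\label{f:integral}
\end{enumerate}

\subsection{Tight Sets}

Fix $x\in Q$.
Its \emph{red support} is $\{e:x_e>0\}$, its \emph{blue support} is $\{e:x_e<1\}$, and the edges in both are \emph{fractional}.
A nonempty set $U$ is \emph{red-tight} if \eqref{eq:red} holds with equality, and \emph{blue-tight} if \eqref{eq:blue} does.
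The next two facts are the standard uncrossing properties of the spanning tree polytope, applied to $x/k_R$; see \citet{Goemans06} or \citet[Section 4.1]{LRS11}.
\begin{enumerate}[label=(F\arabic*),start=2]
    \item If two red-tight sets $U$ and $U'$ intersect, then $U\cap U'$ and $U\cup U'$ are red-tight, and no edge of the red support joins $U\setminus U'$ to $U'\setminus U$.\label{f:uncross}
    \item Let $\calR$ be an inclusion-wise maximal laminar family of red-tight sets. If $z\in\RR^E$ vanishes outside the red support and $z(E[U])=0$ for all $U\in\calR$, then $z(E[U])=0$ for all red-tight sets $U$.\label{f:span}
\end{enumerate}
Such a family $\calR$ contains $V$ and all singletons.
The \emph{children} of a non-singleton member $U$ are the maximal members properly contained in $U$; they partition $U$.
We need three more facts.
\begin{enumerate}[label=(F\arabic*),start=4]
    \item If a red-tight set is partitioned into two nonempty parts, the edges between the parts have $x$-value at least $k_R$. In particular, a red-tight set is connected in the red support.\label{f:cut}
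    \item For any $m\geq1$ children of a set $U\in\calR$, the edges joining two different ones among them have $x$-value at most $k_R(m-1)$, with equality if all children are taken.\label{f:children}
    \item If $C$ is a child of $U\in\calR$, then $U\setminus C$ is connected in the red support.\label{f:twoconn}
\end{enumerate}
Fact~\ref{f:cut} follows by applying \eqref{eq:red} to the two parts, and \ref{f:children} by applying it to the union of the children.
For \ref{f:twoconn}, suppose that $U\setminus C$ is partitioned into nonempty sets $Z_1$ and $Z_2$ with no edge of the red support between them.
By \ref{f:cut}, both are unions of children.
Moreover,
\[
    x(E[C\cup Z_1])+x(E[C\cup Z_2])=x(E[U])+x(E[C])=k_R(|C\cup Z_1|-1)+k_R(|C\cup Z_2|-1).
\]
Hence $C\cup Z_1$ is red-tight and can be added to $\calR$, a contradiction.

Facts \ref{f:uncross}--\ref{f:twoconn} also hold in blue, with $\bar{x}$, $k_B$, and a maximal laminar family $\calB$ of blue-tight sets.
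For an edge $e$, we denote by $\rho(e)$ and $\beta(e)$ the smallest members of $\calR$ and $\calB$, respectively, that contain both ends of $e$.

\section{A One-sided Rounding Theorem}\label{sec:rounding}

The point with all coordinates equal to $k_R/k$ lies in $Q$ and gives each vertex exactly its proportional red degree.
In this section we show that, when one of the colors is a single tree, some split exceeds these degrees by at most a constant.

\begin{theorem}\label{thm:round}
    Let $G$ be a $k$-fold tree with $k\geq 2$, and suppose that $k_R=1$ or $k_B=1$. Then there is a split $(R,B)$ such that
    \[
        d_R(v)\leq \frac{k_R}{k}\,d(v)+14\qquad\text{for every } v\in V.
    \]
\end{theorem}

For $k_R=1$, the theorem bounds the degrees of the tree $R$ from above.
For $k_B=1$, it says that the tree $B$ satisfies $d_B(v)\geq d(v)/k-14$ for all $v$.

The proof rests on a notion of local optimality.
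For a nonempty set $A\subseteq V$, a point $x\in Q$ is \emph{$A$-minimal} if there is no $y\in Q$ with $y_e\leq x_e$ for all $e\in E_A$ and $y_e<x_e$ for some $e\in E_A$.
The coordinates of $y$ outside $E_A$ are unrestricted.
Our first lemma says that an $A$-minimal split has the right degrees on average over $A$.
The second says that an $A$-minimal point with few degrees of freedom at $A$ has few fractional edges there.

\begin{lemma}\label{lem:integer}
    Suppose that $k_R=1$ or $k_B=1$, and let $(R,B)$ be a split such that the incidence vector of $R$ is $A$-minimal. Then $d_R(A)\leq \frac{k_R}{k}\,d(A)+2|A|$.
\end{lemma}

\begin{lemma}\label{lem:fractional}
    Let $x$ be $A$-minimal and let $H$ be its set of fractional edges. If the projection onto $\RR^{E_A}$ of the minimal face of $Q$ containing $x$ has dimension at most $|A|$, then $d_H(A)\leq 12|A|$.
\end{lemma}

Both proofs use the following dual certificate, a form of the weight splitting of \citet{Frank81}.
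It assigns levels to the red-tight and the blue-tight sets that can be compared along edges.

\begin{lemma}\label{lem:levels}
    Let $x$ be $A$-minimal. There are maximal laminar families $\calR$ and $\calB$ of red-tight and blue-tight sets, and functions $r\colon\calR\to\RR$ and $b\colon\calB\to\RR$ that are non-decreasing under inclusion, with the following properties, where $r(e)=r(\rho(e))$ and $b(e)=b(\beta(e))$.
    \begin{enumerate}[label=\normalfont(\roman*)]
        \item If $e\in E_A$ and $x_e>0$, then $b(e)<r(e)$.\label{l:strict}
        \item If $e\notin E_A$ is fractional, then $b(e)=r(e)$.\label{l:equal}
        \item Let $X$ be a child of $U\in\calR$, and let $W\in\calB$ satisfy $b(W)<r(U)$. Then no edge $e\in E[W]\setminus E_A$ of the blue support has exactly one end in $X$.\label{l:confine}
    \end{enumerate}
\end{lemma}

\begin{proof}
The point $x$ minimizes $y(E_A)$ subject to $y\in Q$ and $y_e\leq x_e$ for $e\in E_A$.
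By linear programming duality, there are multipliers $\mu_e\geq0$ for $e\in E_A$, $p_U\geq 0$ for red-tight $U$, and $q_W\geq0$ for blue-tight $W$, with the following property.
Let $c_e=1+\mu_e$ for $e\in E_A$, let $c_e=0$ otherwise, and define
\[
    g_e=c_e+\sum_{U:\,e\in E[U]}p_U-\sum_{W:\,e\in E[W]}q_W.
\]
Then $g_e\leq0$ whenever $x_e>0$, and $g_e\geq0$ whenever $x_e<1$.

Keeping $c$, $\sum_U p_U$, and $\sum_W q_W$ fixed, choose such multipliers to maximize $\sum_U p_U|U|^2+\sum_W q_W|W|^2$.
Suppose that two intersecting sets $U$ and $U'$ in the support of $p$ are incomparable.
Decrease $p_U$ and $p_{U'}$ slightly and increase $p_{U\cap U'}$ and $p_{U\cup U'}$ by the same amount.
This increases the objective.
It changes $g_e$ only for the edges between $U\setminus U'$ and $U'\setminus U$, where $g_e$ increases and $x_e=0$ by \ref{f:uncross}.
The sign conditions are thus preserved, a contradiction.
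So the support of $p$ is laminar.
The same argument works for $q$, where $g_e$ decreases only on edges with $x_e=1$.

Extend the two supports to maximal laminar families $\calR$ and $\calB$, and set
\[
    r(U)=-\sum_{U'\in\calR:\,U'\supseteq U}p_{U'},\qquad b(W)=-\sum_{W'\in\calB:\,W'\supseteq W}q_{W'}.
\]
These functions are non-decreasing, and $g_e=c_e-r(e)+b(e)$.
The sign conditions give \ref{l:strict} and \ref{l:equal}.
For an edge $e\in E[W]\setminus E_A$ of the blue support, they give $r(e)\leq b(e)\leq b(W)<r(U)$.
An edge with exactly one end in $X$ has $\rho(e)\supseteq U$ and hence $r(e)\geq r(U)$, which proves \ref{l:confine}.
\end{proof}

We now prove the two counting lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:integer}]
Apply Lemma~\ref{lem:levels} to the incidence vector of $R$.

Suppose first that $k_R=1$, and let $R_0$ be the smallest subtree of $R$ containing $A$.
The vertices of $R_0$ outside $A$ have degree at least two in $R_0$, so $d_{R_0}(A)\leq 2|A|$.
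Let $F=(R\cap E_A)\setminus R_0$.
Each $f\in F$ joins a vertex $h\in A$ to a vertex $u\notin A$, and the component of $R-f$ containing $u$ is a component of $R-A$.
Different edges of $F$ give different components.

Let $X_f$ be the child of $\rho(f)$ that contains $u$.
It is connected in $R$ and avoids $h$, so it lies in the component just described.
The sets $X_f$ are therefore disjoint from each other and from $A$.
By \ref{f:cut}, at least $k-1$ blue edges inside $\beta(f)$ have exactly one end in $X_f$.
Since $b(f)<r(f)$, Lemma~\ref{lem:levels}\ref{l:confine} shows that all of them belong to $E_A$.
Together with $f$, we have found $k$ edges joining $X_f$ to $A$.
Hence $k|F|\leq d(A)$, and $d_R(A)=|F|+d_{R_0}(A)\leq d(A)/k+2|A|$.

Suppose now that $k_B=1$.
Let $S$ be the set of vertices outside $A$ that have a blue edge to $A$, so that $|S|\leq d_B(A)$.
We show that, for every $f\in R\cap E_A$, both children of $\rho(f)$ containing an end of $f$ meet $A\cup S$.
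This is clear for an end in $A$.
Let $u\notin A$ be an end of $f$, and let $h\in A$ be the other end.
By \ref{f:cut}, there is a blue path from $u$ to $h$ inside $\beta(f)$.
The vertex $s$ that precedes the first vertex of $A$ on this path belongs to $S$, and the subpath from $u$ to $s$ avoids $E_A$.
As $b(f)<r(f)$, Lemma~\ref{lem:levels}\ref{l:confine} implies that $u$ and $s$ lie in the same child of $\rho(f)$.

For each non-singleton $U\in\calR$ that meets $A\cup S$, let $m_U$ be the number of its children that meet $A\cup S$.
Then $\sum_U(m_U-1)=|A\cup S|-1$, and \ref{f:children} yields $|R\cap E_A|\leq(k-1)(|A|+|S|)$.
Using also \eqref{eq:red} for the set $A$, we obtain
\[
    d_R(A)=|R\cap E_A|+|R\cap E[A]|\leq (k-1)\big(2|A|+d_B(A)\big).
\]
Substituting $d_B(A)=d(A)-d_R(A)$ and dividing by $k$ gives $d_R(A)\leq\frac{k-1}{k}\,d(A)+2|A|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fractional}]
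Take $\calR$, $\calB$, $r$, and $b$ from Lemma~\ref{lem:levels}.
Let $\Gamma$ be the bipartite multigraph whose nodes are the members of $\calR$ and, separately, those of $\calB$, and in which each $e\in H$ joins $\rho(e)$ to $\beta(e)$.
By \ref{f:children}, the values $x_e$ of the edges at any node of $\Gamma$ sum to an integer.
It follows that $\Gamma$ has no bridge.
Indeed, adding these sums over the $\calR$-nodes on one side of a bridge $e$, and subtracting them over the $\calB$-nodes on that side, would show that $x_e$ is an integer.

Let $z\in\RR^E$ be supported on $H$ and sum to zero at every node of $\Gamma$.
Then $z(E[U])=0$ for all $U$ in $\calR$ or $\calB$.
By \ref{f:span}, the points $x\pm\eta z$ lie in $Q$ for small $\eta>0$, so $z$ is a direction of the minimal face containing $x$.
These vectors $z$ are the circulations of $\Gamma$, oriented from $\calR$ to $\calB$.
Let $\Gamma'$ arise from $\Gamma$ by contracting all edges of $H\setminus E_A$.
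The circulations of $\Gamma'$ are the restrictions of those of $\Gamma$ to $H\cap E_A$.
Thus the cycle rank of $\Gamma'$, that is, the dimension of its space of circulations, is at most $|A|$.

We call the vertices of $\Gamma'$ \emph{clusters} and view them as sets of nodes.
By Lemma~\ref{lem:levels}\ref{l:equal}, all nodes of a cluster have the same level $r$ or $b$.
By Lemma~\ref{lem:levels}\ref{l:strict}, every edge $f$ of $\Gamma'$ joins its \emph{lower} cluster, which contains $\beta(f)$, to its \emph{upper} cluster, which contains $\rho(f)$ and has a strictly higher level.
A node is \emph{branching} if at least two of its children meet $A$.
Each of the two families has at most $|A|-1$ branching nodes.
A cluster is \emph{special} if it contains a branching node, and \emph{ordinary} otherwise.

\begin{claim}\label{claim:star}
    Let $f$ be an edge of $\Gamma'$ whose lower cluster $\kappa$ and upper cluster $\kappa'$ are both ordinary. Then every neighbor of $\kappa$ in $\Gamma'$ is either $\kappa'$ or special.
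\end{claim}

\begin{proof}
Let $U=\rho(f)$.
One end of $f$ is in $A$ and $U$ is not branching, so the child $X$ of $U$ containing the other end is disjoint from $A$.
All nodes of $\kappa$ have level less than $r(U)$.

Let $Z$ be a node of $\kappa$, and suppose that some edge $e$ incident with $Z$ in $\Gamma$ has an end in $X$.
We show that every edge incident with $Z$ in $\Gamma$ has an end in $X$.
If $Z\in\calR$, then $Z$ meets $X$, and it does not contain $U$ because $r(Z)<r(U)$.
Hence $Z\subseteq X$, and we are done.
If $Z\in\calB$, then $Z$ is not branching, so it has a child $C$ such that $Z\setminus C$ is disjoint from $A$.
Every edge incident with $Z$ in $\Gamma$ has an end in $Z\setminus C$; let $w$ be such an end of $e$.
If $w\notin X$, then $e$ avoids $A$ and has exactly one end in $X$, contrary to Lemma~\ref{lem:levels}\ref{l:confine}.
So $w\in X$.
By \ref{f:twoconn}, the set $Z\setminus C$ is connected in the blue support, and Lemma~\ref{lem:levels}\ref{l:confine} gives $Z\setminus C\subseteq X$, as required.

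The edge $f$ has an end in $X$ and is incident with $\beta(f)\in\kappa$.
Since $\kappa$ is connected in $\Gamma$, every edge $g$ of $\Gamma'$ at $\kappa$ has an end in $X$.
Its other end is in $A$, so $\rho(g)\supseteq U$.
In particular, $\kappa$ is the lower cluster of $g$.
If $\rho(g)=U$, the upper cluster is $\kappa'$.
Otherwise, the child of $\rho(g)$ containing $U$ meets $A$, and the end of $g$ in $A$ lies in a different child.
Then $\rho(g)$ is branching and the upper cluster is special.
\end{proof}

Obtain $\Gamma''$ from $\Gamma'$ by identifying all special clusters into a single vertex $\sigma$, keeping loops; if there are none, let $\sigma$ be a new isolated vertex.
The graph $\Gamma''$ has no bridge, and its cycle rank is at most $|A|+2|A|=3|A|$.
By Claim~\ref{claim:star}, every edge of $\Gamma''-\sigma$ has an end with only one neighbor in $\Gamma''-\sigma$.
So each component of $\Gamma''-\sigma$ is a star, possibly with parallel edges, consisting of a center and $\ell\geq0$ leaves.

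Consider such a star, and suppose that $m\geq1$ edges of $\Gamma''$ are incident with it.
These edges form a subgraph on at most $\ell+2$ vertices; let $\gamma$ be its cycle rank.
Every cycle of $\Gamma''$ through one of these edges stays in the subgraph, so $\gamma\geq1$.
The leaves are pairwise non-adjacent and have degree at least two in $\Gamma''$, so $\ell\leq m/2$.
Therefore $\gamma\geq m-\ell-1\geq m/2-1$, and $m\leq2\gamma+2\leq4\gamma$.

For an edge $e\in H\cap E[A]$, both $\rho(e)$ and $\beta(e)$ are branching, so $e$ is a loop at $\sigma$.
Thus the $m$ edges above contribute exactly $m$ to $d_H(A)$.
A loop at $\sigma$ contributes at most two to $d_H(A)$ and has cycle rank one.
All these subgraphs share only the vertex $\sigma$, so their cycle ranks add up to that of $\Gamma''$.
We conclude that $d_H(A)\leq4\cdot3|A|$.
\end{proof}

It remains to turn these averages into a bound at every vertex.
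The function $t\mapsto t^\varepsilon$ serves this purpose because it is continuous and strictly concave, and it tends to the indicator of $t>0$ as $\varepsilon\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Fix $\varepsilon\in(0,1)$, and for $v\in V$ and $x\in Q$ define
\[
    \Phi_v(x)=\sum_{e\in\delta(v)}x_e^{\varepsilon}-\frac{k_R}{k}\,d(v).
\]
Choose $x\in Q$ to minimize $M=\max_v\Phi_v(x)$ and, subject to this, the size of $A=\{v:\Phi_v(x)=M\}$.
Let $H$ be the set of fractional edges of $x$.

Suppose that some vector $z$ satisfies, for all small $\eta>0$, that $x+\eta z\in Q$ and $\Phi_v(x+\eta z)\leq M$ for every $v\in A$, with strict inequality for at least one $v\in A$.
For small $\eta$, the vertices outside $A$ stay below $M$ by continuity, which contradicts the choice of $x$.
So there is no such $z$, and this has two consequences.

First, $x$ is $A$-minimal, since a point $y$ witnessing the contrary would give such a vector $z=y-x$.
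Second, the projection onto $\RR^{E_A}$ of the minimal face containing $x$ has dimension at most $|A|$.
Otherwise, the face would have a direction $z$ that is nonzero on $E_A$ and satisfies the $|A|$ equations
\[
    \sum_{e\in\delta(v)\cap H}x_e^{\varepsilon-1}z_e=0\qquad\text{for every }v\in A.
\]
This $z$ vanishes outside $H$.
By strict concavity, a small step along $z$ increases no $\Phi_v$ with $v\in A$, and it decreases $\Phi_v$ whenever $z$ is nonzero on $\delta(v)$.
Lemma~\ref{lem:fractional} therefore applies and gives $d_H(A)\leq12|A|$.

Let $y$ be a vertex of the minimal face containing $x$, and let $(R,B)$ be the corresponding split.
We can write $x=\lambda y+(1-\lambda)y'$ with $\lambda\in(0,1]$ and $y'\in Q$.
If some $y''$ witnessed that $y$ is not $A$-minimal, then $\lambda y''+(1-\lambda)y'$ would witness the same for $x$.
So $y$ is $A$-minimal.
The red support of $x$ is contained in $R\cup H$, and Lemma~\ref{lem:integer} yields
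\[
    M|A|=\sum_{v\in A}\Phi_v(x)\leq d_R(A)+d_H(A)-\frac{k_R}{k}\,d(A)\leq14|A|.
\]
Hence $M\leq14$.

Finally, let $\varepsilon\to0$ along a sequence for which the chosen points converge to some $x^*\in Q$.
If $x^*_e>0$, the corresponding terms $x_e^\varepsilon$ tend to one, and all other terms are non-negative.
Thus the red support of $x^*$ has degree at most $\frac{k_R}{k}\,d(v)+14$ at every vertex $v$.
By \ref{f:integral}, any vertex of the minimal face containing $x^*$ gives a split whose red set lies in this support.
\end{proof}

\section{Balanced Factorizations}\label{sec:factorizations}

In this section we derive our main result from Theorem~\ref{thm:round}.
Section~\ref{subsec:interpolation} produces one tree that is balanced from both sides, and Section~\ref{subsec:all} produces a full factorization.
Section~\ref{subsec:consequences} treats connected subgraphs and forests.

\subsection{Interpolating Between Two Trees}\label{subsec:interpolation}

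Our goal here is the following two-sided version of Theorem~\ref{thm:round}.

\begin{theorem}\label{thm:extract}
    Every $k$-fold tree $G=(V,E)$ with $k\geq2$ has a spanning tree $T$ such that $E\setminus T$ is a $(k-1)$-fold tree and $|d_T(v)-d(v)/k|\leq25$ for every $v\in V$.
\end{theorem}

We first show that, in a $2$-fold tree, almost all edges leaving a vertex can be assigned freely, subject only to disjoint pairs of edges being separated.
An \emph{arborescence} is a tree directed away from its root, and $d^+_F(v)$ denotes the number of arcs of $F$ with tail $v$.
Given a set $K$ of arcs together with some disjoint pairs of arcs in $K$, a \emph{selection} is a subset of $K$ that contains exactly one arc of each pair.

\begin{lemma}\label{lem:control}
    Let the digraph $D$ be the arc-disjoint union of two spanning arborescences $R$ and $B$ with the same root. There are a set $K$ of arcs and disjoint pairs in $K$, each consisting of an arc of $R$ and an arc of $B$, such that:
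    \begin{enumerate}[label=\normalfont(\roman*)]
        \item every vertex is the tail of at most three arcs outside $K$;\label{c:few}
        \item for every selection $S$, the underlying graph of $D$ has a factorization $(T,T')$ with $T\cap K=S$.\label{c:free}
    \end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being trivial.
Call a vertex \emph{small} if its out-degree in $D$ is at most three, and \emph{big} otherwise.
The root has out-degree at least two, and every other vertex has one entering arc in $R$ and one in $B$.

There is a vertex $w$ that either has out-degree zero, or has out-degree one and an entering arc with a small tail.
Suppose not, and let $n_1$ be the number of vertices of out-degree one.
Since $\sum_v(d^+_D(v)-2)=-2$, we obtain the contradiction
\[
    2n_1\leq\sum_{v\text{ big}}d^+_D(v)\leq2\sum_{v\text{ big}}\big(d^+_D(v)-2\big)\leq2(n_1-2).
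\]
Let $p\in R$ and $q\in B$ be the arcs entering $w$.
If $w$ has out-degree zero, apply induction to $D-w$ and add $p$ and $q$ to $K$ as a new pair.
Both properties follow, since $w$ can be attached to one tree by $p$ and to the other by $q$, in either order.

Otherwise, let $e$ be the arc leaving $w$; by symmetry, assume that $e\in R$.
Form $D'$ by deleting $w$ and adding to $R$ an arc $e'$ from the tail of $p$ to the head of $e$.
Then $D'$ is again the union of two spanning arborescences; let $K'$ and its pairs be given by induction.
Any factorization of $D'$ \emph{lifts} to one of $D$: replace $e'$ by $p$ and $e$ in the tree containing it, and add $q$ to the other tree.

If the tail of $q$ is small, obtain $K$ and its pairs from $K'$ by replacing $e'$, if present, with $p$.
Property~\ref{c:few} is automatic at small vertices and inherited at big ones.
Property~\ref{c:free} follows by lifting.

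If the tail of $q$ is big, then the tail of $p$ is small.
Let $K=(K'\setminus\{e'\})\cup\{q\}$, where $q$ is unpaired and the partner of $e'$, if any, becomes unpaired.
Again \ref{c:few} is automatic at small vertices and inherited at big ones.
Given a selection $S$ of $K$, choose a selection of $K'$ that agrees with $S$ on $K'\setminus\{e'\}$, and lift the corresponding factorization.
The result agrees with $S$ except possibly at $q$.
If $q$ is in the wrong tree, adding it to the other tree creates a cycle through exactly one of $p$ and $e$.
Exchange $q$ with that edge.
Since $w$ is a leaf of the tree that contained $q$, we again have two spanning trees.
Neither $p$ nor $e$ belongs to $K$, so \ref{c:free} holds.
\end{proof}

A linking argument in the manner of \citet{MD58} now combines upper bounds for one tree with lower bounds for the other.

\begin{lemma}\label{lem:link}
    Let $R$ and $B$ be edge-disjoint spanning trees on $V$, and let $m\colon V\to\ZZ$. Then $R\cup B$ has a factorization $(T,T')$ such that
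    \[
        \min\{m(v),\,d_B(v)-4\}\leq d_T(v)\leq\max\{m(v),\,d_R(v)\}+5\qquad\text{for every }v\in V.
    \]
\end{lemma}

\begin{proof}
Direct both trees away from a common root, and take $K$ and its pairs from Lemma~\ref{lem:control}.
Consider the selections $S$ with $d^+_S(v)\leq\max\{m(v),d_R(v)\}$ for all $v$.
The set $K\cap R$ is one of them; choose one that maximizes $|S\cap B|$.

If $d^+_S(v)<\min\{m(v),d^+_{K\cap B}(v)\}$ for some $v$, then some arc of $(K\cap B)\setminus S$ has tail $v$.
Adding it to $S$ and removing its partner, if it has one, preserves the upper bounds and increases $|S\cap B|$.
Hence there is no such $v$.
Moreover, $d^+_{K\cap B}(v)\geq d_B(v)-4$, since one arc of $B$ may enter $v$ and at most three arcs leaving $v$ are outside $K$.

Let $(T,T')$ be a factorization with $T\cap K=S$.
At most two arcs enter $v$, so $d^+_S(v)\leq d_T(v)\leq d^+_S(v)+3+2$, and both bounds follow.
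\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
Theorem~\ref{thm:round} with $k_R=1$ gives a spanning tree $R$ with $d_R(v)\leq d(v)/k+14$ for all $v$, such that $E\setminus R$ is a $(k-1)$-fold tree.
If $k=2$, let $B=E\setminus R$, so that $d_B(v)\geq d(v)/k-14$.
If $k\geq3$, apply Theorem~\ref{thm:round} with $k_B=1$ to $E\setminus R$.
This gives a spanning tree $B\subseteq E\setminus R$ such that $E\setminus(R\cup B)$ is a $(k-2)$-fold tree and
\[
    d_B(v)\geq\frac{d(v)-d_R(v)}{k-1}-14\geq\frac{d(v)}{k}-\frac{14}{k-1}-14\geq\frac{d(v)}{k}-21.
\]
In both cases, Lemma~\ref{lem:link} with $m(v)=\lfloor d(v)/k\rfloor$ gives a factorization $(T,T')$ of $R\cup B$ with $d(v)/k-25\leq d_T(v)\leq d(v)/k+19$ for all $v$.
The set $E\setminus T$ consists of $T'$ and the other $k-2$ trees.
\end{proof}

\subsection{Balancing All Trees}\label{subsec:all}

We are ready to state and prove our main result.

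\begin{theorem}\label{thm:main}
    Every $k$-fold tree $G=(V,E)$ has a factorization $(T_1,\ldots,T_k)$ such that
    \[
        \Big|d_{T_i}(v)-\frac{d(v)}{k}\Big|\leq188\qquad\text{for every }v\in V\text{ and }i\in\{1,\ldots,k\}.
    \]
\end{theorem}

\begin{proof}
Let $\Lambda=25$.
For a $j$-fold tree $P\subseteq E$, we call $j$ its \emph{size} and $\max_v|d_P(v)/j-d(v)/k|$ its \emph{error}.
Suppose that $P$ has size $j\geq2$ and error at most $\theta$.
Theorem~\ref{thm:extract}, applied to $P$, gives a tree $T$ of error at most $\theta+\Lambda$.
Since
\[
    \frac{d_P(v)-d_T(v)}{j-1}=\frac{d_P(v)}{j}+\frac{1}{j-1}\Big(\frac{d_P(v)}{j}-d_T(v)\Big),
\]
the remainder $P\setminus T$ has error at most $\theta+\Lambda/(j-1)$.
We refer to this operation as an \emph{extraction}.

In a first phase, start with $P=E$, which has error zero, and perform $\lfloor k/2\rfloor$ extractions.
Each one increases the error of $P$ by at most $\Lambda/\lceil k/2\rceil$.
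So the error of $P$ never exceeds $\Lambda$, and each extracted tree has error at most $2\Lambda$.
Call these trees \emph{spare}.

In a second phase, we maintain that $P$ has error at most $\frac{13}{2}\Lambda$.
While $P$ has size $j\geq2$, add one spare tree to $P$, after which that tree is no longer spare, and then perform two extractions.
After the addition, the error of $P$ is at most
\[
    \frac{\frac{13}{2}\Lambda j+2\Lambda}{j+1}=\frac{13}{2}\Lambda-\frac{9\Lambda}{2(j+1)}.
\]
The two extractions increase it by at most $\Lambda/j+\Lambda/(j-1)$.
For $j\geq2$ we have
\[
    \frac{j+1}{j}+\frac{j+1}{j-1}\leq\frac32+3=\frac92,
\]
so the error of $P$ is at most $\frac{13}{2}\Lambda$ throughout the round.
The two extracted trees thus have error at most $\frac{15}{2}\Lambda$.

Each round reduces the size of $P$ by one.
There are $\lceil k/2\rceil-1\leq\lfloor k/2\rfloor$ rounds, so a spare tree is always available.
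In the end, $P$ is a single tree.
Together with the trees extracted in the second phase and any remaining spare tree, it forms a factorization of $G$ in which all errors are at most $\frac{15}{2}\Lambda<188$.
\end{proof}

\subsection{Connected Subgraphs and Forests}\label{subsec:consequences}

Theorem~\ref{thm:main} extends to graphs with more edges, or fewer edges, than a $k$-fold tree.

\begin{corollary}\label{cor:connected}
    If $G$ contains $k$ edge-disjoint spanning trees, then its edges can be partitioned into connected spanning subgraphs $G_1,\ldots,G_k$ with $|d_{G_i}(v)-d(v)/k|\leq190$ for all $v$ and $i$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the union of the $k$ trees, and let $F$ be the set of remaining edges.
Orient $F$ arbitrarily and split every vertex into a copy for its entering arcs and a copy for its leaving arcs.
The result is bipartite.
By the theorem of \citet{deWerra71}, every bipartite multigraph has a $k$-edge-coloring in which a vertex of degree $t$ meets each color $\lfloor t/k\rfloor$ or $\lceil t/k\rceil$ times.
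We thus obtain a partition $F_1,\ldots,F_k$ of $F$ with $|d_{F_i}(v)-d_F(v)/k|\leq2$, and we let $G_i=T_i\cup F_i$.
\end{proof}

By the theorem of \citet{NW61} and \citet{Tutte61}, Corollary~\ref{cor:connected} applies to every $2k$-edge-connected graph.

\begin{corollary}\label{cor:forests}
    If the edges of $G$ can be partitioned into $k$ forests, then they can be partitioned into forests $F_1,\ldots,F_k$ with $|d_{F_i}(v)-d(v)/k|\leq189$ for all $v$ and $i$.
\end{corollary}

\begin{proof}
Regard the given forests as spanning, and add a new vertex $o$.
For each forest, add an edge from $o$ to one vertex of each of its components.
This produces a $k$-fold tree in which every $v\in V$ has gained $a_v\in[0,k]$ edges.
Apply Theorem~\ref{thm:main} and let $F_i=T_i-o$.
A tree contains at most one edge between $o$ and $v$.
Hence $d_{T_i}(v)-d_{F_i}(v)$ and $a_v/k$ both lie in $[0,1]$, and the error grows by at most one.
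\end{proof}

\section{Discussion and Final Remarks}

Our results show that requiring every color class to be a spanning tree, a connected spanning subgraph, or a forest costs only an additive constant in the balance of the degrees.
We have not optimized this constant, and its best value is open even for two trees.
Exact balance cannot be expected: apart from divisibility obstacles, \citet{IPST23} show that it is NP-complete to decide whether an Eulerian $2$-fold tree has a perfectly balanced factorization.

The arguments of Section~\ref{sec:factorizations} are constructive once Theorem~\ref{thm:round} is available.
That theorem, however, relies on minimizing a non-convex function, and we do not obtain a polynomial-time algorithm.
Finding one is a natural next step.

Finally, our proof uses in Lemmas~\ref{lem:integer}, \ref{lem:fractional}, and~\ref{lem:control} that the sets to be balanced are stars of a graph.
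It would be interesting to know whether constant error is also possible for arbitrary disjoint sets in a matroid that is partitionable into bases, which would extend the equitability theorem of \citet{ALRV26} from one set to many.

\end{document}
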